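\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\om}{\omega}
\newcommand{\vphi}{\varphi}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\bf Arnold's diffusion in isochronous Hamiltonian systems
by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We give a short proof of the shadowing theorem of Berti and Bolle for
nearly integrable isochronous systems, with their splitting condition,
their bound on the diffusion time and an arbitrary smooth perturbation.
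Subtracting one explicit total derivative makes the Lagrangian periodic
and nonnegative. The construction of multibump solutions by
linearization can then be replaced by cutting curves at their zeros.
\\[2mm]
Keywords: Arnold's diffusion, shadowing, diffusion time, heteroclinic
orbits, action minimization.

\section{Introduction}

This paper is concerned with the Hamiltonians
\begin{equation}\label{H}
\cH_\mu=\om\cdot I+\frac{p^2}{2}+(\cos q-1)+\mu f(\vphi,q),
\end{equation}
where $(\vphi,q)\in\T^n\times\T$, $\T=\R/2\pi\Z$, and
$(I,p)\in\R^n\times\R$. A pendulum interacts with $n$ oscillators of
fixed frequencies through a sufficiently smooth function $f$ and a small
parameter $\mu>0$. The frequencies are diophantine:
\begin{itemize}
\item[(H1)] there are $\gamma>0$ and $\tau>n$ with
$|\om\cdot l|\ge\gamma|l|^{-\tau}$ for all $l\in\Z^n\setminus\{0\}$.
\end{itemize}

For $\mu=0$ each torus $\{I=I_0,\ q=p=0\}$ is invariant, and its stable
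and unstable manifolds coincide. Under (H1) all these tori survive for
small $\mu$. Arnold's mechanism \cite{Arn} then leaves two tasks. One is
to show that the manifolds split. The other, the \emph{shadowing
problem}, is to deduce from the splitting an orbit along which $I$
drifts, and to bound the \emph{diffusion time} $T_d$ of the drift.

Berti and Bolle solved the shadowing problem in
\cite[Theorems 2.3 and 3.2]{BB}. They measure the splitting by a
\emph{homoclinic function} $G:\T^n\to\R$, and assume that $G$ has a well
of depth $\delta$ and radius $\rho$, whose shape is resolved at scale
$\alpha$ (condition \ref{split} below). They prove that any two tori with
$\om\cdot I_0=\om\cdot I_0'$ are joined by a heteroclinic orbit, which
travels between their $\eta$-neighbourhoods in time
\begin{equation}\label{Td}
T_d\le C_*\frac{|I_0'-I_0|}{\delta}\,\rho\,
\max\Big(|\ln\delta|,\frac1{\gamma\alpha^\tau}\Big)+C_*|\ln\eta| .
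\end{equation}
For fixed $\om$ this gives $T_d=O(\mu^{-1}|\ln\mu|)$, in place of the
higher power of $1/\mu$ obtained in \cite{BCV} by Mather theory.

The proof in \cite{BB} is a finite dimensional reduction. One-bump
solutions come from the implicit function theorem in weighted spaces.
They are glued by a contraction argument, which requires inverting the
linearized equation uniformly on long intervals. The reduced action is
then differentiated and expanded. For general $f$, a symplectic change of
variables leads to a Hamiltonian which is not periodic in the pendulum
angle, and the construction has to be run again, with a different
Lagrangian after each bump. This approach is developed further in
\cite{BB2,BB3}. The time $\mu^{-1}|\ln\mu|$ was later reached for
non-isochronous systems, and shown to be optimal there, in \cite{BBB}.
An isochronous example is treated by the method of windows in \cite{Fo}.
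\\[2mm]
\indent
We prove the theorem of Berti and Bolle in full
(\emph{theorems \ref{main} and \ref{general}}), with constants uniform in
$\om$, without any of these steps. There are two ingredients.
\begin{description}
\item[1)] Let $(Q,P)$ be the small quasi-periodic motion of the forced
pendulum and let $u=q-Q$. Subtract from the Lagrangian its value on this
motion and the total derivative $\frac{d}{dt}(P\sin u)$. For every $f$,
the result is periodic in $u$ and equals $1+O(\mu)$ times the
nonnegative Lagrangian of the free pendulum.
\item[2)] For such a Lagrangian it costs nothing to rest at $u=0$, and a
curve from $-\pi$ to $\pi$ can be cut at one of its zeros. So the least
action of $k$ bumps is at least the sum of $k$ values of $G$. Pasting
truncated bumps gives the converse, up to an exponentially small error.
\end{description}
The diffusion orbit is then a local minimizer of the action, and the
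reduced action only needs to be continuous. Apart from textbook analysis,
the one result we quote is the ergodization time of a linear flow
\cite{BGW}, which is quoted in \cite{BB} too.
\\[2mm]
\indent
Several of the ideas are due to others. Connecting orbits were obtained
as constrained minimizers by Mather \cite{Ma}, and in Arnold's example by
Bessi \cite{Bs} and Bernard \cite{Be1}; see \cite{BS} for the
periodically forced pendulum. The decoupling of the minimal action over
long intervals is standard in that setting \cite[Section 2.4]{Be2}.
Making a Lagrangian nonnegative by means of a total derivative is the
idea behind subsolutions in weak KAM theory. Lemma \ref{near} uses
Bogomolny's completion of the square \cite{Bog}. The choice of the
transition times and the argument which keeps the minimum off the
boundary (steps 1 and 2 in the proof of theorem \ref{main}) are those of
Berti and Bolle, put in direct form. Our contribution is the reduction
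1), together with the observation that minimization then yields their
exact function $G$ and all the estimates which \eqref{Td} requires. The
results of \cite[Sections 4--5]{BB} on exponentially small splitting
concern the first task and are not discussed here.
\\[2mm]
\indent
Section 2 proves the shadowing theorem for a class of Lagrangians which
covers $f=(1-\cos q)f(\vphi)$. Section 3 shows that the class covers
every $f$, and deduces the time $\mu^{-1}|\ln\mu|$. The appendix, which
is not needed for theorems \ref{main} and \ref{general}, replaces the
well of $G$ by a hill.

\section{The shadowing theorem}

Write $\partial_\om=\om\cdot\nabla$. We consider Lagrangians
\begin{equation}\label{L}
\cL(\vphi,u,v)=\frac{v^2}2+(1-\cos u)\big(1+b(\vphi,u)+P(\vphi)v\big)
\end{equation}
on $\T^n\times\T\times\R$, where
\begin{equation}\label{small}
\|b\|_{C^2}+\|P\|_{C^2}+\|\partial_\om P\|_{C^0}\le\e .
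\end{equation}
In this section $\e$ is small, and both its threshold and the positive
constants $c,C$ depend at most on $n$. Let $\cL_0=v^2/2+1-\cos u$. Since
$(1-\cos u)|v|\le\cL_0$, we have
\begin{equation}\label{comp}
|\cL-\cL_0|+|\partial_\vphi\cL|\le C\e\,\cL_0 .
\end{equation}
In particular $\cL\ge0$, and on $\{|u|\le4\}$ it lies between two
positive multiples of $u^2+v^2$.

Along $\vphi=A+\om t$ the Euler--Lagrange equation is
\begin{equation}\label{EL}
\ddot u=\sin u+g(\vphi,u),\qquad
g=\partial_u\big[(1-\cos u)b\big]-(1-\cos u)\partial_\om P .
\end{equation}
Here $g(\vphi,0)=0$ and $|g|+|\partial_ug|\le C\e$, so solutions satisfy
$|\ddot u|\le2\min(1,|u|)$. We complete \eqref{EL} by an equation for the
actions $J\in\R^n$,
\begin{equation}\label{J}
\dot J=\partial_\vphi\cL(\vphi,u,\dot u).
\end{equation}
The tori $\cT_{I_0}=\{J=I_0,\ u=0\bmod2\pi,\ \dot u=0\}$ are invariant.
If the perturbation in \eqref{H} is $(1-\cos q)f(\vphi)$, then
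\eqref{EL}--\eqref{J} are Hamilton's equations, with $u=q$, $J=I$,
$b=-\mu f$ and $P=0$.

The perturbed and unperturbed actions of a real valued curve $u$ are
\[
S_A(u)=\int\cL(A+\om t,u,\dot u)\,dt,\qquad
S^0(u)=\int\cL_0(u,\dot u)\,dt,
\]
the integrals being over the domain of $u$. As $\cL$ is nonnegative and
convex in $v$, the functional $S_A$ is lower semicontinuous under weak
$H^1$ convergence.

\subsection{The $1$-bump minimizers and the homoclinic function}

Let
\[
X^-=\{u\in H^1(-\infty,0):u(0)=\pi\},\qquad
X^+=\{u\in H^1(0,\infty):u(0)=-\pi\}.
\]
These sets contain the curves $s^\pm(t)=\mp4\arctan e^{-|t|}$, which are,
modulo $2\pi$, the halves of the separatrix $q_0(t)=4\arctan e^t$. We
define the \emph{homoclinic function} by
\[
G=G^-+G^+,\qquad G^\pm(A)=\inf_{X^\pm}S_A .
\]
The next three proofs are written for $X^+$. The reflection
$u(t)\mapsto-u(-t)$, $\om\mapsto-\om$ preserves the class
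\eqref{L}--\eqref{small} and gives the case of $X^-$.

\begin{lemma}\label{near}
Every $u\in X^\pm$ satisfies $S^0(u)\ge S^0(s^\pm)=4$. If
$S^0(u)\le4+\frac14$, then $\|u-s^\pm\|_{H^1}^2\le C\,(S^0(u)-4)$.
\end{lemma}

\begin{proof}
Put $w=\dot u+2\sin(u/2)$, which vanishes for $u=s^+$. Then
$\cL_0=\frac12w^2+\frac d{dt}\big(4\cos\frac u2\big)$, so
$S^0(u)=4+\frac12\|w\|_{L^2}^2$.

Now let $\|w\|_{L^2}^2\le\frac12$, and put $z=\tan(u/4)$ and
$y=z+e^{-t}$. Then $y(0)=0$ and $\dot y+y=\frac14(1+z^2)w$. As long as
$|y|<1$ we have $|z|<2$, and therefore
\[
y(t)^2+\int_0^t(\dot y^2+y^2)=\int_0^t(\dot y+y)^2
\le\frac{25}{16}\|w\|_{L^2}^2\le\frac{25}{32}.
\]
Hence this holds for all $t\ge0$. To conclude, note that
$|u-s^+|\le4|y|$ and $|\dot u-\dot s^+|\le|w|+|u-s^+|$.
\end{proof}

By \eqref{comp} and lemma \ref{near}, $G^\pm=4+O(\e)$, and there is an
absolute constant $\kappa>0$ such that
\begin{equation}\label{tube}
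u\in X^\pm,\quad S_A(u)\le G^\pm(A)+\kappa
\quad\Longrightarrow\quad \sup|u-s^\pm|\le\tfrac18 .
\end{equation}

\begin{lemma}\label{half}
The infimum $G^\pm(A)$ is attained. Each minimizer solves \eqref{EL} and
satisfies $|u(t)|+|\dot u(t)|\le Ce^{-c|t|}$. For every $T\ge1$, some
curve in $X^\pm$ vanishes for $|t|\ge T$ and has action at most
$G^\pm(A)+Ce^{-cT}$.
\end{lemma}

\begin{proof}
By \eqref{tube} a minimizing sequence eventually lies in $\{|u|\le4\}$,
so it is bounded in $H^1$. A weak limit is a minimizer.

Any minimizer $u$ solves \eqref{EL} and lies in $\{|u|\le4\}$. Let $E(t)$
be its action on $[t,\infty)$. Replace this part of $u$ by the curve which
goes linearly to $0$ in unit time and then rests. The new part has action
at most $Cu(t)^2$, so by minimality
\[
E(t)\le Cu(t)^2\le-C'\dot E(t).
\]
Thus $E$ decays exponentially. Since $|\ddot u|\le2|u|$, so does
\[
u(t)^2+\dot u(t)^2\le C\int_t^\infty(u^2+\dot u^2+\ddot u^2)\le C'E(t).
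\]
The same replacement, made at $t=T-1$, proves the last assertion.
\end{proof}

The next lemma identifies $G$ with the function used in \cite{BB}.

\begin{lemma}\label{unique}
The minimizer is the only solution of \eqref{EL} in $X^\pm$ with
$\sup|u-s^\pm|\le\frac12$.
\end{lemma}

\begin{proof}
Minimizers are such solutions by \eqref{tube}. The difference $h$ of two
such solutions satisfies $h(0)=0$ and $\ddot h=\lambda(t)h$, where
\[
\lambda\ge\cos s^+-\tfrac12-C\e\ge\tfrac14-2\cosh^{-2}t .
\]
The function $\beta=1/(\sinh t\cosh t)$ solves
$\dot\beta+\beta^2=-2\cosh^{-2}t$. The classical Jacobi identity
$\dot h^2+(\dot\beta+\beta^2)h^2=(\dot h-\beta h)^2+\frac d{dt}(\beta h^2)$
then gives
\begin{equation}\label{jacobi}
h(t)\dot h(t)=\int_0^t(\dot h^2+\lambda h^2)\ge\frac14\int_0^th^2 ,
\end{equation}
because $\beta h^2$ is nonnegative and tends to $0$ at $t=0$. As
$h\dot h$ is integrable, $h=0$.
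\end{proof}

\begin{remark}\label{same}
Berti and Bolle define $G_\mu(A)$ as the action of the curve which equals
$\pi$ at $t=0$, solves \eqref{EL} on both half-lines, and is
$O(\mu e^{-|t|/2})$-close to $q_0$ together with its derivative. By lemma
\ref{unique} the halves of such a curve are our minimizers. Hence
$G_\mu=G$.
\end{remark}

\subsection{The $k$-bump minimizers}

The least action of a passage from one bump to the next is
\[
N(A,T)=\inf\{S_A(u):u\in H^1(0,T),\ u(0)=-\pi,\ u(T)=\pi\}.
\]
It is attained, by the direct method, and minimizers solve \eqref{EL}.

The functions $G^\pm$ and $N$ are continuous. Indeed
$|\partial_\vphi\cL|+|v\,\partial_v\cL|\le C\cL$. So a small change of
$A$, or a linear rescaling of $[0,T]$ onto a nearby interval, multiplies
the action by a factor close to $1$, uniformly in the curve.

\begin{lemma}\label{cut}
There is a constant $T_0\ge2$ such that, for $T\ge T_0$,
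\[
0\le R(A,T):=N(A,T)-G^+(A)-G^-(A+\om T)\le Ce^{-cT}.
\]
Each minimizer satisfies $|u(t)-s^+(t)|\le\frac12$ and
$|u(T-t)-s^-(-t)|\le\frac12$ for $0\le t\le T/2$.
\end{lemma}

\begin{proof}
Any competitor $u$ has a zero. Cut it there and extend both pieces by
$0$. This gives $u^\pm\in X^\pm$ with
\[
u(t)=u^+(t)+u^-(t-T),\qquad S_A(u)=S_A(u^+)+S_{A+\om T}(u^-).
\]
Hence $R\ge0$. For the upper bound, paste together in the same way two
curves from lemma \ref{half} which vanish for $|t|\ge T/2$.

If $u$ is a minimizer, the action of each piece exceeds its infimum by at
most $R$, and $R\le\kappa$ for large $T$. By \eqref{tube},
$|u(t)-s^+(t)|\le\frac18+\frac18+4e^{-T/2}\le\frac12$ on $[0,T/2]$. The
other half is symmetric.
\end{proof}

Let $\theta=(\theta_1,\dots,\theta_k)$ with $\theta_{i+1}-\theta_i>T_0$.
Let $X_\theta$ be the set of continuous curves $u:\R\to\R$ such that
\[
u\in H^1(-\infty,0),\qquad u-2\pi k\in H^1(0,\infty),\qquad
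u(\theta_i)=(2i-1)\pi\quad(1\le i\le k).
\]
We may minimize separately on the $k+1$ intervals into which the
$\theta_i$ divide $\R$. Since $\cL$ is periodic in $u$,
\begin{equation}\label{F}
F(A,\theta):=\min_{X_\theta}S_A
=\sum_{i=1}^kG(A+\om\theta_i)+\sum_{i=1}^{k-1}R_i,
\end{equation}
where $R_i=R(A+\om\theta_i,\theta_{i+1}-\theta_i)$. By \eqref{tube} and
lemma \ref{cut}, a minimizer increases by at least
$\pi-4\arctan e^{-1}-\frac12>\frac65$ over each of the intervals
$[\theta_i-1,\theta_i]$ and $[\theta_i,\theta_i+1]$. As $|\ddot u|\le2$
there, its one-sided derivatives satisfy
\begin{equation}\label{cross}
\dot u(\theta_i^\pm)\ge\tfrac15 .
\end{equation}

\begin{lemma}\label{crit}
Let $\Delta\in\R^n$, let $(A,\theta)$ be a local minimum of
$F(A,\theta)-\Delta\cdot A$, and let $u$ minimize $S_A$ in $X_\theta$.
Then $u$ solves \eqref{EL} on all of $\R$, and
\begin{equation}\label{jump}
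\int_\R\partial_\vphi\cL(A+\om t,u,\dot u)\,dt=\Delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $h\in C_c^\infty(\R)$. By \eqref{cross} and the intermediate value
theorem, for small $\lambda$ the curve $u+\lambda h$ belongs to
$X_{\theta'}$ for some $\theta'$ close to $\theta$. So, for $A'$ close
to $A$,
\[
S_{A'}(u+\lambda h)-\Delta\cdot A'\ge F(A',\theta')-\Delta\cdot A'
\ge S_A(u)-\Delta\cdot A .
\]
Thus the left side has a local minimum at $(A',\lambda)=(A,0)$.
Differentiation in $\lambda$ shows that $u$ is a weak, hence classical,
solution on $\R$. Differentiation in $A'$, which \eqref{comp} justifies,
gives \eqref{jump}.
\end{proof}

\subsection{Construction of the diffusion orbit}

For $U=B_\rho(A_0)$ the following is Condition 2.1 of \cite{BB}. Other
sets $U$ are allowed by \cite[Remark 2.3]{BB}.

\begin{condition}[Splitting condition]\label{split}
There are $A_0\in\R^n$, $\delta>0$, $0<\alpha<\rho$ and an open set $U$
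with $B_\alpha(A_0)\subset U\subset B_\rho(A_0)$ such that, for
$m=\inf_UG$:
\begin{itemize}
\item[(i)] $G\ge m+\delta$ on $\partial U$;
\item[(ii)] $G\le m+\delta/4$ on $B_\alpha(A_0)$;
\item[(iii)] the sets $U\cap\{G\le m+\delta/2\}$ and
$U\cap\{G\ge m+3\delta/4\}$ are at distance at least $2\alpha$.
\end{itemize}
\end{condition}

We shall use (iii) in the form
\begin{equation}\label{ball}
x\in\overline U,\quad G(x)\le m+\delta/2\quad\Longrightarrow\quad
B_{2\alpha}(x)\subset U\cap\{G<m+3\delta/4\}.
\end{equation}
To see this, follow any ray from $x$. By (i), $x\in U$ and $G$ reaches
$m+3\delta/4$ before the ray leaves $U$. By (iii), this first happens at
distance at least $2\alpha$.

\begin{theorem}\label{main}
Assume {\rm(H1)} and condition \ref{split}, and let
$\om\cdot I_0=\om\cdot I_0'$. Then \eqref{EL}--\eqref{J} has a
heteroclinic orbit from $\cT_{I_0}$ to $\cT_{I_0'}$. For
$0<\eta\le\frac12$ it goes from the $\eta$-neighbourhood of $\cT_{I_0}$
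to that of $\cT_{I_0'}$ in a time $T_d$ satisfying \eqref{Td}. The
constant $C_*$ depends only on $n$, $\tau$ and an upper bound for
$\rho\alpha^\tau$.
\end{theorem}

\begin{remark}
If $U=B_\rho(A_0)$ and $n\ge2$, then $\rho\alpha^\tau$ is automatically
bounded in terms of $\tau$. This is clear for $\rho\le1$. For $\rho>1$,
choosing two coordinates greedily gives $\nu\in2\pi\Z^n$ with
$0\le\rho^2-|\nu|^2\le C\sqrt\rho$. Then \eqref{ball} at $x=A_0+\nu$
gives $2\alpha\le\rho-|\nu|\le C\rho^{-1/2}$, and $\tau>2$.
\end{remark}

\begin{remark}\label{max}
The theorem also holds if $-G$ satisfies condition \ref{split}. This is
proved in the appendix.
\end{remark}

\begin{proof}[Proof of theorem \ref{main}]
Put $\Delta=I_0'-I_0$ and $k=\lfloor8\rho|\Delta|/\delta\rfloor+1$. Since
$G=8+O(\e)$, we have $\delta\le C\e$. By lemma \ref{cut} we can choose
$D=C|\ln\delta|>T_0$ so that $0\le R(A,T)\le\delta/8$ for all $T\ge D$.

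\medskip\noindent
{\bf Step 1: the transition times.}
We use \cite[Theorem D]{BGW} (see also \cite[Corollary 1]{DF}): under
(H1), every interval of length $T_e=C(n,\tau)/(\gamma\alpha^\tau)$
contains a time $t$ with $\operatorname{dist}(\om t,2\pi\Z^n)<\alpha$.
(If $n=1$, then $k=1$ and this is not needed.) Starting from $t_1=0$ and
$\nu_1=0$, choose $t_i\in\R$ and $\nu_i\in2\pi\Z^n$ for $i\le k$ such
that
\[
\chi_i:=\om t_i-\nu_i\in B_\alpha(0),\qquad
0\le t_{i+1}-t_i-D-\frac{4\rho}{|\om|}\le T_e .
\]
Define
\[
W=\big\{(A,\theta)\in\R^n\times\R^k:\
x_i:=A+\om\theta_i-\nu_i\in\overline U\ \text{ for all }i\big\}.
\]
On $W$ the vector
$\om\,[(\theta_{i+1}-\theta_i)-(t_{i+1}-t_i)]
=x_{i+1}-x_i-\chi_{i+1}+\chi_i$ has length at most $4\rho$. Hence
\begin{equation}\label{gaps}
D\le\theta_{i+1}-\theta_i\le D+\frac{8\rho}{|\om|}+T_e .
\end{equation}
So \eqref{F} applies on $W$, with $0\le R_i\le\delta/8$, and
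$F-\Delta\cdot A$ differs by a constant from
\[
\Phi(A,\theta)=\sum_{i=1}^k\big(G(x_i)-m\big)+\sum_{i=1}^{k-1}R_i
-\Delta\cdot(A-A_0).
\]
Since $\Delta\cdot\om=0$, we have on $W$
\[
|\Delta\cdot(A-A_0)|=|\Delta\cdot(x_1-A_0)|\le\rho|\Delta|\le k\delta/8 .
\]
Both $W$ and $\Phi$ are invariant under the time shifts
$A\mapsto A+\om t$, $\theta_i\mapsto\theta_i-t$, and
$W\cap\{\theta_1=0\}$ is compact. Therefore $\Phi$ attains its minimum
over $W$ at some point $(A,\theta)$.

\medskip\noindent
{\bf Step 2: the minimum is interior.}
At $(A_0,t_1,\dots,t_k)$ the points $x_i$ are
$A_0+\chi_i\in B_\alpha(A_0)$, so there $\Phi\le k\delta/4+k\delta/8$ by
(ii). At the minimum we therefore have $\sum_i(G(x_i)-m)\le k\delta/2$.
Choose $j$ with $G(x_j)\le m+\delta/2$.

Now fix any $i$, and replace $\theta_i$ alone by $\theta_j+t_i-t_j$. This
moves $x_i$ to $y=x_j+\chi_i-\chi_j\in B_{2\alpha}(x_j)$. By
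\eqref{ball}, the new point lies in $W$ and $G(y)<m+3\delta/4$. The only
other terms of $\Phi$ which can change are $R_{i-1}$ and $R_i$. So
minimality gives
\[
G(x_i)\le G(y)+2\cdot\delta/8<m+\delta .
\]
By (i), $x_i\notin\partial U$. Thus $(A,\theta)$ is interior to $W$, and
it is a local minimum of $F-\Delta\cdot A$.

\medskip\noindent
{\bf Step 3: the orbit.}
Take $u$ as in lemma \ref{crit} and put
$J(t)=I_0+\int_{-\infty}^t\partial_\vphi\cL$. This solves
\eqref{EL}--\eqref{J}, and $J(+\infty)=I_0'$ by \eqref{jump}. By lemma
\ref{half} and \eqref{comp}, the orbit is within $Ce^{-c(\theta_1-t)}$ of
$\cT_{I_0}$ for $t\le\theta_1$, and within $Ce^{-c(t-\theta_k)}$ of
$\cT_{I_0'}$ for $t\ge\theta_k$. Hence, by \eqref{gaps},
\[
T_d\le\theta_k-\theta_1+C|\ln\eta|
\le\frac{8\rho|\Delta|}{\delta}\Big(D+\frac{8\rho}{|\om|}+T_e\Big)
+C|\ln\eta| .
\]
Finally $|\om|\ge\gamma$, so
$\rho/|\om|\le\rho\alpha^\tau/(\gamma\alpha^\tau)$, and \eqref{Td}
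follows.
\end{proof}

\section{General perturbation terms}

Let now $f\in C^{r+2}(\T^n\times\T)$, where $r>\tau+n+2$ is an integer.
We show that the flow of $\cH_\mu$ is conjugate to a system
\eqref{EL}--\eqref{J}. Constants and the threshold for $\mu$ may depend
on $n$, $r$ and $\|f\|_{C^{r+2}}$. Except in theorem \ref{apu}, they do
not depend on $\om$. Put
\[
V(\vphi,q)=1-\cos q-\mu f(\vphi,q),\qquad
L(\vphi,q,p)=\frac{p^2}2+V(\vphi,q).
\]
Hamilton's equations read $\dot\vphi=\om$, $\dot I=\partial_\vphi V$,
$\dot q=p$, $\dot p=\partial_qV$.

\subsection{Invariant tori and the periodic Lagrangian}

The first lemma is standard; compare \cite[Lemma 3.1]{BB}.

\begin{lemma}\label{QP}
For small $\mu$ there are $Q,P\in C^r(\T^n)$ with $\partial_\om Q=P$ and
$\partial_\om P=\partial_qV(\cdot,Q)$. The $C^r$ norms of $Q$, $P$ and
$\partial_\om P$ are at most $C\mu$.
\end{lemma}

\begin{proof}
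Let $Kh=\frac12\int_\R e^{-|t|}h(\cdot+\om t)\,dt$. Then
$(1-\partial_\om^2)Kh=h$, and $\partial_\om K$ has the kernel
$\frac12\operatorname{sgn}(t)e^{-|t|}$. So $K$ and $\partial_\om K$ have
norm at most $1$ on $C^r(\T^n)$. The map
$Q\mapsto K\big(Q-\sin Q+\mu\,\partial_qf(\cdot,Q)\big)$ is therefore a
contraction of a ball of radius $C\mu$ in $C^r(\T^n)$. Its fixed point
has the required properties.
\end{proof}

Let $\ell(\vphi)=L(\vphi,Q(\vphi),P(\vphi))$, and define
\begin{equation}\label{gauge}
\cL(\vphi,u,v)=L(\vphi,Q+u,P+v)-\ell
-\big(\partial_\om P\,\sin u+Pv\cos u\big).
\end{equation}
Along a curve, the last bracket is $\frac d{dt}(P\sin u)$.

By (H1) and $r>\tau+n+2$, Fourier series give $\sigma\in C^2(\T^n)$ such
that $\ell-\partial_\om\sigma$ is constant. Let $a$ be
$\nabla\sigma-P\nabla Q$ minus its mean value.

\begin{lemma}\label{reduce}
The Lagrangian \eqref{gauge} has the form \eqref{L}--\eqref{small} with
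$\e=C\mu$. The change of variables
\begin{equation}\label{change}
u=q-Q,\qquad v=p-P,\qquad J=I-a+v\,\nabla Q-\sin u\,\nabla P
\end{equation}
transforms Hamilton's equations into \eqref{EL}--\eqref{J}, with
$v=\dot u$.
\end{lemma}

\begin{proof}
Insert $\partial_\om P=\sin Q-\mu\,\partial_qf(\vphi,Q)$ in \eqref{gauge}
and expand $\cos(Q+u)$. This gives \eqref{L} with
\[
b=\cos Q-1-\mu\,
\frac{f(\vphi,Q+u)-f(\vphi,Q)-\partial_qf(\vphi,Q)\sin u}{1-\cos u}.
\]
The numerator is periodic and bounded in $C^4$, and it vanishes together
with its $u$-derivative at $u=0$. So the quotient is bounded in $C^2$,
and \eqref{small} follows from lemma \ref{QP}.

Along curves, $\cL$ and $L$ differ by a function of time and a total
derivative, so their Euler--Lagrange equations correspond. Finally, along
a solution of Hamilton's equations, \eqref{gauge} gives
\begin{align*}
\partial_\vphi\cL
&=\dot I+\dot p\,\nabla Q+p\,\nabla P-\nabla\ell
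-\frac d{dt}(\sin u\,\nabla P)\\
&=\frac d{dt}\big(I+p\,\nabla Q-\nabla\sigma-\sin u\,\nabla P\big)
=\dot J. \qedhere
\end{align*}
\end{proof}

In particular $\cH_\mu$ has the invariant tori
\[
\cT^\mu_{I_0}=\{I=I_0+a(\vphi),\ q=Q(\vphi),\ p=P(\vphi)\},
\]
which correspond to $\cT_{I_0}$. These are the tori of
\cite[Theorem 3.1]{BB}.

The homoclinic function $G$ of \eqref{gauge} is the function
$\mathcal G_\mu$ of \cite[Section 3.2]{BB}. Indeed, by remark \ref{same}
both are evaluated on the same curve. In place of
$\frac d{dt}(P\sin u)$, whose integral is zero, Berti and Bolle subtract
$\frac d{dt}(Pu)$ for $t<0$ and $\frac d{dt}(P(u-2\pi))$ for $t>0$, and
then add $2\pi P(A)$. Each of these two derivatives integrates to
$\pi P(A)$. So both functions equal $\int(L-\ell)\,dt$.

\begin{theorem}\label{general}
Let $\mu$ be small. Assume {\rm(H1)}, and let $G$ satisfy condition
\ref{split}. Whenever $\om\cdot I_0=\om\cdot I_0'$, the Hamiltonian
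$\cH_\mu$ has a heteroclinic orbit from $\cT^\mu_{I_0}$ to
$\cT^\mu_{I_0'}$, whose diffusion time satisfies \eqref{Td} for
$0<\eta\le\frac12$.
\end{theorem}

\begin{proof}
Apply theorem \ref{main} and lemma \ref{reduce}. By \eqref{change}, the
distance of a point from $\cT^\mu_{I_0}$ is at most
$|J-I_0|+2\operatorname{dist}(u,2\pi\Z)+2|v|$, and likewise for $I_0'$.
So the time estimate carries over.
\end{proof}

\subsection{A-priori unstable systems}

We finally recover \cite[Theorems 2.4 and 3.3]{BB}. The
Poincar\'e--Melnikov primitive is
\[
M(A)=\int_\R\big[f(A+\om t,q_0(t))-f(A+\om t,0)\big]\,dt .
\]

\begin{lemma}\label{meln}
$G=8-\mu M+O(\mu^2)$, uniformly on $\T^n$.
\end{lemma}

\begin{proof}
Let $u\in X^\pm$ be the minimizer and $d=\|u-s^\pm\|_{H^1}$. The
functional $S_A-S^0$ is $C\mu$-Lipschitz on bounded subsets of $H^1$. So
lemma \ref{near} gives
\[
0\ge S_A(u)-S_A(s^\pm)\ge cd^2-C\mu d\ge-C'\mu^2 .
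\]
Hence $G(A)=S_A(q_0)+O(\mu^2)$. By \eqref{gauge},
\begin{align*}
S_A(q_0)={}&\int\Big[\frac{\dot q_0^2}2+\cos Q\,(1-\cos q_0)\Big]
+\int\big[P\dot q_0+\sin Q\sin q_0\big]\\
&-\mu\int\big[f(\vphi,Q+q_0)-f(\vphi,Q)\big].
\end{align*}
The first integral is $8+O(\mu^2)$ and the third is $M(A)+O(\mu)$. The
second is $O(\mu^3)$, because
$\int P\dot q_0=-\int Q\ddot q_0=-\int Q\sin q_0$.
\end{proof}

\begin{theorem}\label{apu}
Fix $\om$ satisfying {\rm(H1)}. Suppose that, for some bounded open set
$U$, either $\max_{\partial U}M<\sup_UM$ or $\min_{\partial U}M>\inf_UM$.
Then, for small $\mu>0$, any two tori with $\om\cdot I_0=\om\cdot I_0'$
are joined by a heteroclinic orbit with
\[
T_d\le C|I_0'-I_0|\,\mu^{-1}|\ln\mu|+C|\ln\eta| .
\]
\end{theorem}

\begin{proof}
In the first case let $A_0\in U$ maximize $M$ over $\overline U$, and put
$d=M(A_0)-\max_{\partial U}M$. Fix $\alpha<\rho$ such that
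$B_\alpha(A_0)\subset U\subset B_\rho(A_0)$ and $M$ varies by at most
$d/16$ over distances up to $2\alpha$. By lemma \ref{meln}, for small
$\mu$ the function $G$ satisfies condition \ref{split} with
$\delta=\mu d/2$, and theorem \ref{general} applies. In the second case
the same holds for $-G$, and we use remark \ref{max} together with lemma
\ref{reduce}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of remark \ref{max}]
Up to a constant, $-F+\Delta\cdot A$ has the same form as $\Phi$, with
$G$, $R_i$, $\Delta$ replaced by $-G$, $\delta/8-R_i$, $-\Delta$. So
steps 1 and 2 give a local maximum $(A,\theta)\in W$ of
$F-\Delta\cdot A$. It remains to prove lemma \ref{crit} at a local
maximum. We use the usual envelope argument for a unique minimizer.

The minimizer $u$ of $S_A$ in $X_\theta$ is unique. On the two half-lines
this is lemma \ref{unique}. On a bounded interval, lemma \ref{cut} allows
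us to apply \eqref{jacobi} to the difference $h$ of two minimizers, from
each endpoint up to the midpoint. The sum of the two inequalities is
$0\ge\frac14\int h^2$.

Let $\tilde u$ be the minimizer for $(\tilde A,\tilde\theta)$, and let
$(\tilde A,\tilde\theta)\to(A,\theta)$. The curves $\tilde u-u$ are
bounded in $H^1(\R)$, with uniformly exponentially small tails. Every
weak limit point of $\tilde u$ lies in $X_\theta$, and it is a minimizer
by lower semicontinuity and the continuity of $F$. So $\tilde u-u\to0$
weakly in $H^1$ and uniformly. Since the first derivatives of $\cL$ are
affine in $v$, the first variations of the action pass to the limit.

First take $\tilde\theta=\theta$ and $\tilde A=A+\lambda e$, with
$e\in\R^n$. Then
\[
S_{\tilde A}(\tilde u)-\lambda\,\Delta\cdot e\le F(A,\theta)
\le S_A(\tilde u).
\]
Dividing the difference of the outer terms by $\lambda$, and letting
$\lambda\to0$ from both sides, we obtain \eqref{jump}.

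Next take $\tilde A=A$, and let $\tilde\theta$ differ from $\theta$ only
in $\tilde\theta_i=\theta_i+\lambda$. Fix
$h\in C_c^\infty(\theta_i-1,\theta_i+1)$ with $h(\theta_i)=1$. The number
$\xi=(2i-1)\pi-\tilde u(\theta_i)$ tends to $0$ with $\lambda$. By
\eqref{cross} and $|\ddot{\tilde u}|\le2$, it has the sign of $\lambda$
for small $\lambda\ne0$. As $\tilde u+\xi h\in X_\theta$,
\[
S_A(\tilde u)\le F(A,\theta)\le S_A(\tilde u+\xi h).
\]
Divide the difference of the outer terms by $\xi$, and let $\lambda\to0$
from both sides. It follows that the first variation of $S_A$ at $u$ in
the direction $h$ vanishes. This variation equals
$\dot u(\theta_i^-)-\dot u(\theta_i^+)$, so $u$ solves \eqref{EL} on
$\R$.
\end{proof}

\end{document}
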